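# Catastrophic negative differential conductance of vibrating single-molecule transistors at fixed coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCarthy, Prokof'ev and Tuominen found that the current through a vibrating molecule collapses when the bias increases the coupling between charge and vibration. We prove that the same master equation has a catastrophic negative differential conductance (NDC) at constant coupling, in a symmetric junction on resonance, if vibrational relaxation is slow enough. At zero temperature and large Huang–Rhys factor $g$ we determine the current to exponential accuracy, $I=I_0e^{-g\Phi+o(g)}$, for $4\hbar\omega_0<eV\ll g\hbar\omega_0$. The exponent $\Phi$ is explicit, and it *increases* with bias from below $0.597$ to $1$. The current therefore falls at each fixed vibrational step from $eV=6\hbar\omega_0$ on, and the peak-to-valley ratio exceeds $e^{0.403g}$. The effect survives up to a relaxation rate of about $e^{-g}$ times the bare tunneling rate, and the exponent of this threshold is sharp.

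## I. Introduction

An electron tunneling onto a molecule displaces its nuclei. The resulting vibrational steps in the current were observed in C$_{60}$ transistors [1], and are described by a master equation with Franck–Condon rates [2–4]. McCarthy, Prokof'ev and Tuominen [3] solved this equation numerically for strong damping. They found a "catastrophic" NDC when the dimensionless displacement $\gamma$ grows with the bias.

Later work examined constant but large $g=\gamma^2$. Koch and von Oppen [5] showed that the low-bias current is then exponentially small, which is known as the Franck–Condon blockade. For weak damping the charge passes in avalanches. Koch, Raikh and von Oppen [6] expressed the counting statistics through the mean avalanche size, and related that size to the rate of falling from excited levels into the ground state. Koch, von Oppen and Andreev [7] obtained the blockade current for equilibrated vibrations, and noted that the unequilibrated case is harder to estimate. To our knowledge its exponent has not been determined.

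Several routes to NDC at constant coupling are known. They use unequal contacts [8], a charge-dependent frequency [9,10], or competing orbitals [11]. For one orbital and equal contacts, a weak NDC occurs when the gate moves the level off resonance [5,11]. Nowack and Wegewijs [11] traced it to a feedback that traps the molecule in its vibrational ground state. They also proved that one orbital with constant coupling gives no NDC under complete relaxation.

The present work goes beyond these results in three respects.

i.) We find the exact blockade exponent and avalanche exponent for unequilibrated vibrations as functions of the bias.

ii.) We prove that trapping produces an exponentially large NDC with no asymmetry, no detuning and no bias dependence of $\gamma$.

iii.) We locate the damping threshold for this effect, and obtain the asymptotic form of the collapse of Ref. [3] on resonance for any fixed damping.

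## II. Theoretical Model

We use the model of Ref. [3] with position-independent tunneling,
$$
\hat H=\hbar\omega_0a^\dagger a+E_c\hat n-\gamma\hbar\omega_0\hat n(a^\dagger+a)+\hat H_{\rm leads}+\hat H_T+\hat H_{\rm bath}.
$$
The island charge is $n=0$ or $1$, and the charged state is spin degenerate. Both contacts have the bare tunneling rate $\Gamma$, and the chemical potentials are $\pm eV/2$. The gate holds the shifted level on resonance, $E_c=g\hbar\omega_0$.

The master equation applies to weak damping as well when $\hbar\Gamma\ll k_BT\ll\hbar\omega_0$ [4,7]. We take $T\to0$ in its rates and label the current plateaus by the integer $m$, with
$$m<eV/2\hbar\omega_0<m+1 .$$

The Franck–Condon factors $F_{lk}=|\langle k|e^{\gamma(a^\dagger-a)}|l\rangle|^2$ equal $u_{lk}^2$, where
$$
u_{lk}=\frac{e^{-g/2}g^{(l+k)/2}}{\sqrt{l!\,k!}}\,C_l(k),\qquad
C_l(k)=\sum_j\binom lj\binom kj\frac{j!}{(-g)^j}=C_k(l).
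$$
The $C_l$ are Charlier polynomials and satisfy [12]
$$
gC_l(k+1)=(g+k-l)C_l(k)-kC_l(k-1), \tag{1}
$$
$$
gC_l(k+1)=gC_l(k)-lC_{l-1}(k). \tag{2}
$$

We measure rates in units of $\Gamma$. Summing over the two leads gives
$$
q(l,k)=F_{lk}\,w(k-l),\qquad
w(j)=\begin{cases}2,&j<-m,\\ 1,&|j|\le m,\\ 0,&j>m.\end{cases}
$$
The transition $(0,l)\to(1,k)$ has rate $2q(l,k)$, and $(1,l)\to(0,k)$ has rate $q(l,k)$. The bath causes $(n,l)\to(n,l-1)$ at rate $\kappa l$.

Let $P_{n,l}$ be the steady state, summed over spin, and define
$$
p_l=2P_{0,l}+P_{1,l},\qquad q_l=\sum_kq(l,k),\qquad \nu_l=p_lq_l,\qquad J=\sum_l\nu_l .
$$
Thus $\nu_l$ is the rate of tunneling events that start from level $l$. We have $1\le\sum_lp_l\le2$ and $q_l\le2$. Adding the equations for the two charges gives, for any function $h$ that is constant at large $l$,
$$
\sum_lp_l\Big\{\sum_kq(l,k)[h(k)-h(l)]+\kappa_l[h(l-1)-h(l)]\Big\}=0, \tag{3}
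$$
where $\kappa_l=\kappa l(P_{0,l}+P_{1,l})/p_l$ lies between $\kappa l/2$ and $\kappa l$. For a step function, Eq. (3) equates the upward and downward fluxes through a cut between adjacent levels.

The average of the currents in the two leads is $I=\frac12e\Gamma\sum_lp_l\sum_{|k-l|\le m}F_{lk}$. It counts the events with $|k-l|\le m$. All other events descend by more than $m$ levels, while no event climbs by more than $m$. Summing the flux balance over all cuts shows that the other events are at most half of the total. With $I_0=2e\Gamma/3$ the saturation current, we obtain
$$
\tfrac38J\le I/I_0\le\tfrac34J. \tag{4}
$$

We next estimate the jump probabilities $\Pi(l,k)=q(l,k)/q_l$. From now on $g\to\infty$ and $2\le m=o(g)$. Small parameters $\epsilon,\eta>0$ are fixed first and sent to zero after $g\to\infty$. The positive constants $A,c$ may depend on them, and on $m$ when $m$ is fixed.

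We write $x=l/g$. Transitions with $k\approx l$ are classically forbidden for $x<1/4$. There we define
$$
t=\tfrac12\big(1+\sqrt{1-4x}\big),\qquad e^{\theta}=t^2/x,\qquad \Lambda(x)=\sqrt{1-4x}-2x\theta ,
$$
and we put $\Lambda=0$ for $x\ge1/4$. Note that $x=1/[4\cosh^2(\theta/2)]$, $\Lambda(0)=1$ and $\Lambda'=-2\theta$.

**Lemma 1.** *Let $t(x,y)$ be the larger root of $t^2-(1+y-x)t+y=0$, so that $t(x,x)=t$. For $k,l\le(\frac14-\epsilon)g$ we have $C_l(k)>0$ and*
$$
1\ge\frac{C_l(k+1)}{C_l(k)}=t(l/g,k/g)+O(1/g),\qquad F_{l,k+1}\ge(1+c)F_{lk}.
$$

*Proof.* By Eq. (1), the ratio $t_k=C_l(k+1)/C_l(k)$ obeys $t_0=1-x$ and $t_k=f_k(t_{k-1})$, where
$$f_k(t)=1-x-(k/g)(1/t-1).$$
The larger fixed point of $f_k$ is $\bar t_k=t(x,k/g)\in[\frac38,1]$. The discriminant is at least $4\epsilon$, so $0\le\bar t_{k-1}-\bar t_k\le A/g$. Since $f_k$ is increasing, induction gives $\bar t_k\le t_k\le1$.

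On this interval $f_k'\le k/(g\bar t_k^2)$. This is the ratio of the two roots and is at most $1-c$. Hence $t_k-\bar t_k=O(1/g)$. The last claim follows from $F_{l,k+1}/F_{lk}=gt_k^2/(k+1)$. ∎

In particular, $\Pi(l,l+m)\ge c$ for $l\le(\frac14-\epsilon)g$. For fixed $m$ and $l/g\to x\in(0,\frac14)$, dominated convergence gives
$$
\Pi(l,l+j)\to\frac{w(j)e^{j\theta}}{G_m(\theta)},\qquad
G_m(\theta)=\sum_jw(j)e^{j\theta}=\frac{\cosh[(m+\frac12)\theta]}{\sinh(\theta/2)}. \tag{5}
$$
If instead $l/g\to0$, then $\Pi(l,l+m)\to1$.

In the allowed region the factors $F_{lk}$ oscillate and can vanish. We control them with quadratic forms, in the manner of Sonin's method [13]; Krasikov [14] used related forms for Charlier polynomials.

**Lemma 2.**

(a) *For $l\le g$, $\;\Pi(l,l+m-1)+\Pi(l,l+m)\ge c/g$.*

(b) *For $l\ge(\frac14+\epsilon)g$ and $|j|\le\epsilon g/4$, $\;\Pi(l,l+j)\le A/g$.*

(c) *For fixed $m$ and $j$, $\;\Pi(l,l+j)\to0$ if $l/g\to\frac14$.*

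(d) *Uniformly in $l\ge0$, $\;\ln q_l=-g\Lambda(l/g)+o(g)$.*

*Proof.* Write $u_k=u_{lk}$. Equation (1) reads
$$\sqrt{g(k+1)}\,u_{k+1}+\sqrt{gk}\,u_{k-1}=(g+k-l)u_k .$$
It implies the identity
$$
\begin{aligned}
B_l(k)&\equiv\tfrac12\sum_{i\le k}(g+l-i)F_{li}\\
&=g(k+1)(u_k^2+u_{k+1}^2)-(g+k-l+\tfrac12)\sqrt{g(k+1)}\,u_ku_{k+1}.
\end{aligned}\tag{6}
$$
Indeed, both lines vanish at $k=-1$, and the recurrence shows that both have the increment $\frac12(g+l-k)u_k^2$.

(a) Take $k=l+m-1$. The first line of Eq. (6) is at least $\frac12(g-m)\sum_{i\le k}F_{li}$, and the second is at most $Ag^2(F_{lk}+F_{l,k+1})$. Hence $q_l\le Ag(F_{lk}+F_{l,k+1})$.

(b) We may assume $j\le m$. For $k=l+j$ we have $|g+j+\frac12|\le(1-c)\,2\sqrt{g(k+1)}$. Therefore
$$cg(k+1)F_{lk}\le B_l(k)\le\tfrac12(g+l)q_l ,$$
and $(g+l)/(k+1)$ is bounded.

(c) The numbers $v_j=u_{l+j}/\sqrt{q_l}$ satisfy $\sum_{j\le m}v_j^2\le1$. Any subsequential limit solves $v_{j+1}+v_{j-1}=2v_j$ for $j<m$. It is linear in $j$ and square summable, so it vanishes.

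(d) For $x\le\frac14-\epsilon$, Lemma 1 gives $F_{ll}\le q_l\le AF_{ll}\,g^m/m!$, and $g^m/m!=e^{o(g)}$. It also gives $C_{l+1}(l+1)/C_l(l)=t^2+O(1/g)$. By Stirling's formula,
$$g^{-1}\ln F_{ll}=-1+\int_0^x2\theta\,dx'+o(1)=-\Lambda(x)+o(1).$$

For larger $l$ consider $r_l=\sum_{i\le l}F_{li}\le q_l$. Let $g/5\le l\le k\le\min(l+g,32g)$. Equation (2) and the Cauchy–Schwarz inequality give $F_{l,k+1}\le6(F_{lk}+F_{l-1,k})\le6r_k$. Since $B_l(k)$ is nondecreasing for $k\le l+g$,
$$
\tfrac g2r_l\le B_l(l)\le B_l(k)\le Ag^2r_k .
$$
Iterating a bounded number of times from $l=\lfloor(\frac14-\epsilon)g\rfloor$ gives $r_k\ge e^{-g\Lambda(1/4-\epsilon)-o(g)}$ up to $k=32g$.

For $l\ge32g$ we use moments. Under the distribution $F_{lk}$, the variable $Y=k-l-g$ has mean zero, variance $D^2=g(2l+1)$, and fourth moment
$$g^2(6l^2+6l+3)+D^2\le4D^4 .$$
Hölder's inequality gives $\langle|Y|\rangle\ge D/2$. Hence
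$$D/4\le\langle\max(-Y,0)\rangle\le g+D\sqrt{r_l}.$$
As $D\ge8g$, we get $r_l\ge1/64$. Since $q_l\le2$ and $\Lambda(\frac14)=0$, this proves (d). ∎

For large $g$, part (b) makes the mean jump at most $-1$ when $l\ge g$. Together with $q_l\ge1/64$ for $l\ge32g$, this verifies Foster's criterion [15] for the function $l$. Every state also leads to $(0,0)$. The steady state used above therefore exists and is unique.

## III. Analytical Results

Define
$$
\Psi(x)=x-x\ln x+\Lambda(x).
$$
The function $G_m$ is strictly convex on $(0,\infty)$ and diverges at both ends. Let $x_m$ be the point at which $\theta(x)$ minimizes it. For $x_m<x<\frac14$, let $s_m(x)$ be the positive root of
$$
G_m(\theta+s)=G_m(\theta).
$$
Put $s_m=0$ for $x\le x_m$ and $s_m=\infty$ for $x\ge\frac14$, and set
$$
\Phi_m=\max_{x_m\le x<1/4}\Big[\Psi(x)-\int_0^xs_m\,dx'\Big].
$$

**Theorem.** *Let $g\to\infty$ with $2\le m=o(g)$.*

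(i) *Suppose $0\le\kappa\le e^{-\beta g}$ for a fixed $\beta>1$. Then*
$$
I=I_0\,e^{-g\Phi+o(g)},\qquad J/\nu_0=e^{g(1-\Phi)+o(g)}. \tag{7}
$$
*For fixed $m$, $\Phi=\Phi_m$. For $m\to\infty$ with $m/\ln g\to\mu\in[0,\infty]$,*
$$
\Phi=\begin{cases}\dfrac{1+\ln4}{4}=0.5965\ldots,&\mu\le1/\ln4,\\[2mm]
e^{-1/\mu}+\dfrac1{4\mu},&1/\ln4<\mu<\infty,\\[2mm]
1,&\mu=\infty.\end{cases} \tag{8}
$$

(ii) *We have $0.585<\Phi_2<\Phi_3<\cdots$, and $\Phi_m\to(1+\ln4)/4$.*

(iii) *Suppose $\kappa\ge e^{-\beta g}$ for a fixed $\beta<1$. Then Eq. (7) holds with $\Phi=1$.*

The ratio $J/\nu_0$ is the mean number of tunneling events per event starting from the vibrational ground state. It measures the avalanche size.

In the regime (i), for each fixed $m\ge2$,
$$
I_{m+1}/I_m=e^{-(\Phi_{m+1}-\Phi_m)g+o(g)}\to0 .
$$
Thus the current drops at $eV=6\hbar\omega_0,\,8\hbar\omega_0,\ldots$, whereas for equilibrated vibrations it rises at every step [7]. Comparing the plateaus $m=2$ and $m=\lfloor\sqrt g\rfloor$ gives the peak-to-valley ratio
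$$
e^{(1-\Phi_2)g+o(g)}>e^{0.403g}.
$$

The theorem also covers the coupling $\gamma=c_1+c_2eV/\hbar\omega_0$ of Ref. [3], if $c_2\ne0$ and the gate keeps the level on resonance. Then $m$ is of order $\sqrt g$, so $\mu=\infty$. For every fixed $\kappa\ge0$ we obtain
$$\ln(I/I_0)\sim-(c_2eV/\hbar\omega_0)^2\qquad(V\to\infty).$$
That collapse therefore needs neither damping nor a shift of the level out of the bias window.

The mechanism behind Eq. (8) is as follows. An avalanche keeps the oscillator near $l=g/4$. It ends with a fall into the ground state, which has a lifetime of about $e^g$. The amplitude for this fall is largest near $l=g$. In the allowed region each climb of $m$ levels has probability of order $1/g$, so reaching level $xg$ costs a factor $e^{-g(x-1/4)/\mu}$. A larger bias makes the climb easier and shortens the avalanches exponentially. It speeds up the escape from the ground state only by a factor $e^{o(g)}$.

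We now give the proof. It consists of three choices of $h$ in Eq. (3). The exponential choices are those of the eikonal method for master equations [16], used here as inequalities. Wherever $h(l)>0$ we write
$$M(l)=\sum_k\Pi(l,k)\,h(k)/h(l).$$
Tunneling then contributes $\nu_lh(l)[M(l)-1]$ to Eq. (3). To bound $M(l)$ uniformly in $l$, it suffices to do so along every sequence on which $l/g$ converges in $[0,\infty]$.

*The variational formula.* For fixed $m$ put $x_*=x_m$ and $s=s_m$. For $m\to\infty$ put $x_*=\frac14$, with $s=0$ for $x\le\frac14$ and $s=1/\mu$ for $x>\frac14$. In both cases $s$ is nondecreasing. Let $S(x)=\int_0^xs\,dx'$.

The minimum of $G_m$ solves
$$(2m+1)\tanh[(m+\tfrac12)\theta]\tanh(\theta/2)=1 .$$
The left side increases with $m$ and $\theta$, and exceeds $1$ at $m=2$, $\theta=\frac12$. Hence $x_m>\bar x=1/(4\cosh^2\frac14)$, and $x_m\to\frac14$ as $m\to\infty$.

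On $(0,\frac14)$ we have $\Psi'=-\ln x-2\theta$ and $\Psi''=[2(1-4x)^{-1/2}-1]/x>0$. The closed formulas give
$$\Psi(1/5)=0.5841\ldots<\Psi(\bar x)=0.5852\ldots,\qquad \Psi'(\bar x)>0 .$$
By convexity, $\Psi\le\Psi(x_*)$ on $[\frac15,x_*]$. In every case of part (i) we therefore have
$$
\Phi=\max_{1/5\le x\le1}[\Psi(x)-S(x)]. \tag{9}
$$
The maximum is attained at a point $y\ge x_*$. For $m\to\infty$ this point is $y=\max(\frac14,e^{-1/\mu})$. For fixed $m$ we have $x_m<y<\frac14$, because $\Psi'-s_m$ is positive at $x_m$ and tends to $-\infty$ at $\frac14$. Since $\Psi'\le\ln5<2$ on $[\frac15,1]$, replacing $s$ by $\min(s,2)$ does not change Eq. (9).

*Step 1: high levels are rarely visited.* This step holds for any $\kappa$. Let $\sigma=(1-\eta)\min(s,2)$, except that for $\mu=\infty$ we take $\sigma=1/m$ on $x>\frac14$. Choose
$$h_1(l)=\exp\Big(g\int_0^{l/g}\sigma\,dx'\Big).$$
We claim that $M(l)\le1-c$ for $l\ge(x_*+\epsilon)g$.

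Let $m$ be fixed. If $l/g\to x<\frac14$, Eq. (5) gives $M\to G_m(\theta+\sigma)/G_m(\theta)$. This is less than $1$ because $0<\sigma<s_m$. If $l/g\to x\ge\frac14$, Lemma 2(b,c) shows that each fixed jump has vanishing probability. Long downward jumps then carry all the weight, and $M\to0$.

Let $m\to\infty$. Lemma 2(b) gives
$$M\le A(m/g)e^{\sigma m}+e^{-\sigma m}.$$
For $\mu<\infty$ this tends to zero, because $\sigma m\le(1-\eta+o(1))\ln g$. For $\mu=\infty$ it tends to $e^{-1}$. This proves the claim.

Now apply Eq. (3) to $\min(h_1,h_1(N))$. The damping terms and the terms with $l>N$ are nonpositive. Each level $l\le(x_*+\epsilon)g$ contributes at most $\nu_le^{2\epsilon g+2m}$. Letting $N\to\infty$ gives
$$
\sum_l\nu_lh_1(l)\le e^{3\epsilon g}\sum_{l\le(x_*+\epsilon)g}\nu_l . \tag{10}
$$

*Step 2: upper bound on the current in (i).* The balance at level $0$ gives $p_lF_{l0}\le\nu_0$. Since $F_{l0}=e^{-g}g^l/l!$, Lemma 2(d) yields
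$$
\nu_l\le\nu_0\,e^{g[1-\Psi(l/g)]+o(g)}\qquad(l\le2g). \tag{11}
$$
We transfer this bound from the level $yg$ to the lower levels. Choose $y'$ and a new slope $\sigma$ as follows.

- For fixed $m$, take $y'=y$ and $\sigma=s+\eta$.
- For $m\to\infty$ and $\mu\le1/\ln4$, take $y'=\frac14-\epsilon$ and $\sigma=\eta$.
- For $\mu>1/\ln4$, take $y'=y$, with $\sigma=\eta$ below $\frac14-\epsilon$ and $\sigma=\eta+1/\mu$ above it.

Put $l'=\lfloor y'g\rfloor$. Let $h_2(l)=\exp(g\int_0^{l/g}\sigma\,dx')$ for $l\le l'+m$, and $h_2=0$ above.

Then $M(l)\ge1+c$ for all $l\le l'$. For fixed $m$, the limit of $M$ is $G_m(\theta+s+\eta)/G_m(\theta)>1$ when $x>0$, and $e^{\eta m}$ when $x=0$. For $m\to\infty$ and $l\le(\frac14-\epsilon)g$, Lemma 1 gives $M\ge ce^{\eta m}\to\infty$. For the remaining levels of the third case, Lemma 2(a) gives
$$M\ge(c/g)\,e^{(\eta+1/\mu)(m-1)}\to\infty .$$

By Lemma 2(d), $\kappa l=o(q_l)$ for $l\le2g$, so damping is negligible on the support of $h_2$. Levels above $l'+m$ contribute nonnegatively to Eq. (3). Therefore
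$$
c\sum_{l\le l'}\nu_l\le2h_2(l'+m)\sum_{l'<l\le l'+m}\nu_l
\le\nu_0\,e^{g[1-\Phi+O(\epsilon+\eta)]+o(g)},
$$
where the constant in the $O$ term is independent of $\epsilon$ and $\eta$.

In the first and third cases we take $\epsilon<y-x_*$, so this bounds the entire sum on the right of Eq. (10). In the second case, Eq. (11) gives the same bound for the missing levels $l'<l\le(\frac14+\epsilon)g$. Since $h_1\ge1$, we conclude that
$$
J\le\nu_0\,e^{g(1-\Phi)+o(g)},\qquad \nu_0\le2q_0=e^{-g+o(g)}. \tag{12}
$$

*Step 3: lower bound on the current in (i).* We must bound the total time spent in all the slow levels. Let $L=\lfloor g/5\rfloor$ and choose
$$
h_3(k)=\frac{e^{\eta k}F_{k0}}{F_{00}F_{kk}}\quad(k\le L),\qquad h_3(k)=0\quad(k>L).
$$
For $k\le L$ and every $l$,
$$
F_{lk}h_3(k)=e^{\eta k}\,\frac{g^l}{l!}\,R_{lk},\qquad R_{lk}=\Big[\frac{C_k(l)}{C_k(k)}\Big]^2. \tag{13}
$$

First let $l\le L$. Then
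$$
M(l)\le\frac{F_{ll}}{q_l}\sum_{j=-l}^mw(j)e^{\eta j}R_{l,l+j}. \tag{14}
$$
By Lemma 1, $R_{l,l+j}\le1$ for $j\le0$. Also $R_{l,l+j}=(t+o(1))^{-2j}$ when $j$ is fixed or $0\le j\le m$.

For $x\le\frac15$ we have $t^{-2}<1.91$ and $e^\theta>2.61$. The sum in Eq. (14) is therefore at most $A(1.92e^\eta)^m$, while $q_l/F_{ll}\ge2.6^m$. Thus $M\to0$ if $m\to\infty$. The same holds if $m$ is fixed and $l/g\to0$, because then $q_l/F_{ll}\to\infty$.

For fixed $m$ and $l/g\to x\in(0,\frac15]$, put $\tau=-2\ln t<\theta$. The right side of Eq. (14) tends to
$$\frac{G_m(\tau+\eta)}{G_m(\theta)}\le e^{m\eta}\,\frac{G_m(\tau)}{G_m(\theta)}.$$
The last ratio decreases with $m$. With $z=e^{-\theta}<0.382$ we have $1/t=1+z$, and
$$
\frac{G_2(\tau)}{G_2(\theta)}=\frac{z(1-z)[(1+z)^6+(1+z)^{-4}]}{(1+z^5)(2+z)}<\frac{0.237\times8}{2}<0.95 .
$$
Hence $M(l)\le1-c$ for all $l\le L$ when $\eta$ is small.

For $1\le l\le L+1$ we have $F_{l,l-1}\ge F_{l0}\ge e^{-g}\gg\kappa l$. Damping therefore changes the coefficient of $h_3(l-1)$ only by a factor $1+o(1)$. Also $q_lh_3(l)\ge F_{ll}h_3(l)\ge1$ for $l\le L$. Equation (3) now gives
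$$
c\sum_{l\le L}p_l\le3\sum_{l>L}p_l\sum_{k\le L}F_{lk}h_3(k). \tag{15}
$$

To bound the right side we show that
$$
R_{lk}\le Ag\qquad(k\le L<l\le g). \tag{16}
$$
This is trivial for $k=0$. For $k\ge1$ put $v_l=C_k(l)$, $d_l=v_{l+1}-v_l$, and
$$
E_l=\Big(\frac{g+l}2+\frac14\Big)d_l^2+kv_lv_{l+1}\ \ge\ \frac g4d_l^2+\frac14(v_l+v_{l+1})^2 .
$$
Equation (1) becomes $gd_l=ld_{l-1}-kv_l$. For $l\le g$ it gives
$$
E_l-E_{l-1}=-\frac{g-l}2(d_l+d_{l-1})^2+\frac14(d_l^2+d_{l-1}^2)\le\frac{E_l+E_{l-1}}g .
$$
Thus $E_l\le[(g+1)/(g-1)]^gE_k\le AE_k$. Lemma 1 gives $0<v_{k+1}\le v_k$, so $E_k\le Agv_k^2$. Since $v_l^2\le AE_l$, Eq. (16) follows.

By Eqs. (13) and (16) and Lemma 2(d), a level $L<l\le g$ contributes at most
$$\nu_l\,e^{g\Psi(l/g)+\eta g+o(g)}$$
to Eq. (15). A level $l>g$ contributes at most $3\nu_le^{g+\eta g}$, because $F_{k0}\le F_{kk}$ implies $h_3\le e^{g+\eta g}$. This is the same bound evaluated at $\Psi(1)=1$. Inserting Eq. (10) and using Eq. (9), we find
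$$
\sum_{l\le L}p_l\le J\,e^{g(\Phi+3\eta+3\epsilon)+o(g)} .
$$
The other levels satisfy $\sum_{l>L}p_l\le Je^{g\Lambda(1/5)+o(g)}$, and $\Lambda(1/5)<0.07<\Phi$. Since $\sum_lp_l\ge1$, we obtain $J\ge e^{-g\Phi-o(g)}$. Together with Eqs. (4) and (12), this proves (i).

*Step 4: proof of (ii).* For $s>0$, the ratio $G_m(\theta+s)/G_m(\theta)$ increases strictly with $m$. By convexity, $s_{m+1}\le s_m$, with strict inequality on $(x_m,\frac14)$. The maximizer $y$ for plateau $m$ lies in this interval. Using it as a trial point in Eq. (9) for plateau $m+1$ gives $\Phi_{m+1}>\Phi_m$. The remaining claims follow from
$$\Psi(\bar x)<\Psi(x_m)\le\Phi_m<\Psi(\tfrac14)$$
and $x_m\to\frac14$.

*Step 5: proof of (iii).* Lemma 2(d) gives $q_l\ge e^{-g-o(g)}$ for every $l$, and hence $J\ge e^{-g-o(g)}$.

For the converse choose $0<\delta<\frac15$ with $\Lambda(\delta)>\beta$. Then $q_l\le\kappa e^{-cg}$ for $l\le\delta g$. The balance at the cut below level $l\ge1$ gives
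$$\tfrac12\kappa p_l\le\sum_{l-m\le k<l}\nu_k .$$
By induction, with a smaller $c$,
$$\nu_l\le\nu_0\,e^{-cg\lceil l/m\rceil}\qquad(l\le\delta g).$$
The upward flux $U$ through the cut at $\delta g$ is therefore at most $\nu_0e^{-cg^2/m}$, with $c$ reduced again.

Each level $\delta g<l\le g$ sends a flux of at least $p_lF_{l0}\ge\frac12e^{-g}\nu_l$ downward through this cut. These levels thus have total $\sum\nu_l\le2e^gU$, which is $o(\nu_0)$ because $m=o(g)$.

After passing to a subsequence on which $m$ is fixed, or on which $m\to\infty$ and $\mu$ exists, Eq. (10) gives
$$J\le\nu_0e^{o(g)}\le e^{-g+o(g)} .$$
This completes the proof. ∎

## IV. Conclusion

A catastrophic NDC in the Franck–Condon master equation does not require the bias to act on the matrix elements. It already occurs for one resonant level, one harmonic mode and equal contacts. The bias heats the oscillator to levels from which it falls easily into its ground state, and the avalanches that carry the current become exponentially shorter. We have determined the exponents of the current and of the avalanche size, and shown that the exponential effect disappears once relaxation is exponentially faster than escape from the ground state.

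The result has clear limits. It is asymptotic in $g$ and is proved at zero temperature for $2\le m\ll g$. The differences $\Phi_{m+1}-\Phi_m$ are small and compete with prefactors that we have not computed, so we give no value of $g$ at which the NDC first appears. Cotunneling is only algebraically suppressed in $g$ [7]. For the sequential rates to dominate, $\Gamma/\omega_0$ must therefore be exponentially small, as must the damping. The theorem describes the standard master equation and is not a prediction for the C$_{60}$ devices of Ref. [1]. How much of the effect survives at moderate coupling and with cotunneling remains open.
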